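\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\bfk{\mathbf{k}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\cO{\mathcal{O}}
\def\Aut{\mathsf{Aut}}
\def\GL{\mathsf{GL}}
\def\Id{\mathrm{id}}

\numberwithin{equation}{section}

\begin{document}

\title[Orbit closures on $p$-adic affine surfaces]{Orbit closures on $p$-adic affine surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cantat and Jang on orbit closures and stationary measures on $p$-adic affine surfaces. Their statement needs one exception, on $\Gm^2$, which we determine exactly.
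\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Affine surfaces over $\Z_p$}
Fix a prime $p$ and an algebraic closure $\bfk$ of $\Q_p$. A normal affine surface over $\Z_p$ is a flat closed subscheme $X\subset \A^N_{\Z_p}$ such that $X_\bfk$ is a normal irreducible surface; nothing is assumed on its reduction modulo $p$. Geometric notions (curves, smooth points, Zariski density) refer to $X_\bfk$. The group $\Aut(X_{\Z_p})$ acts on the compact set $X(\Z_p)\subset\Z_p^N$. An automorphism is {\bf loxodromic} if its dynamical degree is larger than $1$ (see Section~\ref{par:known}).

\subsection{Stationary measures}
Let $\mu$ be a Borel probability measure on the group of homeomorphisms of $X(\Z_p)$, with the uniform topology. A probability measure $\nu$ on $X(\Z_p)$ is {\bf $\mu$-stationary} if $\nu=\int h_*\nu\, d\mu(h)$. When we ask that the support of $\mu$ generate a group $\Gamma$, it is enough that it generate a group with the same closure as $\Gamma$.

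\subsection{Exceptional groups}\label{par:exceptional}
Suppose that $X_\bfk\simeq\Gm^2$, with coordinates $(u_1,u_2)$. Let $\log\colon\bfk^\times\to\bfk$ be the $p$-adic logarithm, normalized by $\log p=0$, and set
\begin{equation}
\ell=(\log u_1,\log u_2)\colon X(\bfk)\to\bfk^2 .
\end{equation}
An automorphism $h$ of $X_\bfk$ is a monomial map, given by some $M_h\in\GL_2(\Z)$, followed by a translation. Hence $\ell\circ h=\widehat h\circ\ell$ for an affine map $\widehat h$ of $\bfk^2$ with linear part $M_h$.

We call a subgroup $\Gamma$ of $\Aut(X_{\Z_p})$ {\bf exceptional} if $X_\bfk\simeq\Gm^2$ and the maps $\widehat h$, $h\in\Gamma$, preserve a common affine line that meets $\ell(X(\Z_p))$. The $M_h$ then share an eigenline, so an exceptional group is solvable. In particular, a non-elementary group is never exceptional.

\subsection{Orbit closures}
We prove the main result of Serge Cantat and Seung uk Jang \cite[Thm.~A]{CJ} in the following form.

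\begin{thmA}
Let $X$ be a normal affine surface over $\Z_p$, and let $\Gamma$ be a subgroup of $\Aut(X_{\Z_p})$. Assume that some element of $\Gamma$ is loxodromic, and that some element of $\Gamma$ of infinite order is not. Then
\begin{enumerate}[\rm (1)]
\item only finitely many orbits of $\Gamma$ in $X(\Z_p)$ are finite.
\end{enumerate}
If $\Gamma$ is not exceptional, then
\begin{enumerate}[\rm (1)]
\setcounter{enumi}{1}
\item every infinite orbit has a clopen closure in $X(\Z_p)$;
\item the orbit closures partition $X(\Z_p)$ into finitely many finite orbits and at most countably many clopen sets;
\item this partition is finite exactly when all finite orbits are isolated in $X(\Z_p)$.
\end{enumerate}
If $\Gamma$ is exceptional, each of {\rm (2)}, {\rm (3)} and {\rm (4)} is false.

In all cases, if the support of a probability measure $\mu$ generates $\Gamma$, every orbit closure $O$ carries exactly one $\mu$-stationary measure. This measure is $\Gamma$-invariant, and its support is $O$.
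\end{thmA}

The statement in \cite{CJ} does not exclude exceptional groups, although the surface $\Gm^2$ is treated there only for non-elementary groups (see \cite[\S 5.2]{CJ}). The next example shows that exceptional groups do occur. Thus that statement has to be amended, and Theorem~A gives each of its assertions in every case in which it is true.

\begin{eg}
Take $p=11$, $X=\Gm^2$, and $\varphi\in\Z_{11}$ with $\varphi^2=\varphi+1$. Let $\Gamma$ be generated by the loxodromic map $g(u_1,u_2)=(u_1^2u_2,u_1u_2)$ and the translation $f(u_1,u_2)=(12^{\varphi}u_1,12u_2)$. The analytic curve $\{(12^{\varphi t},12^t)\; ;\; t\in\Z_{11}\}$ is invariant, with $f$ acting by $t\mapsto t+1$ and $g$ by $t\mapsto\varphi^2t$. This curve is the orbit closure of $(1,1)$, and it is neither finite nor open.
\end{eg}

\subsection{Comparison with earlier work}
Besides textbook facts, we rely on three results, all of which are also used in \cite{CJ}: the interpolation theorem of Bell and Poonen, the classification of birational maps of surfaces by degree growth, and a theorem of Abboud on loxodromic automorphisms (Theorems~\ref{thm:BP}, \ref{thm:DF} and~\ref{thm:Abboud}). No result of \cite{CJ} is used.

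The strategy is that of Cantat and Jang, who build on \cite{CX}: one shows that the $p$-adic flow of a non loxodromic element is transverse to one of its conjugates. The simplification is in the steps that occupy Sections 3 to 6 of \cite{CJ}.
\begin{itemize}
\item Parabolic automorphisms are studied in \cite[Thm.~C]{CJ} through relatively minimal models, indeterminacy points and elementary transformations. We replace this by a filtration of the ring of regular functions (Theorem~B), in which the genus of the fibers plays no role.
\item Elliptic automorphisms are studied in \cite{CJ} with algebraic groups, together with either geometric invariant theory or the classification of foliations from \cite{CF}. We use the Jordan form of a single operator (Proposition~\ref{pro:line_field}).
\item Assertion~(1) follows from the loxodromic element alone, so periodic points of parabolic and elliptic maps need not be studied.
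\item The torus is treated by one computation with affine vector fields.
\end{itemize}
The later papers \cite{Jang, Terskii} give quantitative forms of the local openness criterion (Lemma~\ref{lem:theta}(3) below). We know of no other proof of the theorem itself.

\section{Flows and vector fields}\label{par:flows}

In this section, $\Gamma$ is any subgroup of $\Aut(X_{\Z_p})$. The material is standard (see \cite{CX} and \cite[\S 2, \S 7]{CJ}). We build the flows in the ambient space, so that singular points and bad reduction need no special care.

\subsection{Isometries}\label{par:isometries}
Polynomials with coefficients in $\Z_p$ are $1$-Lipschitz on $\Z_p^N$, so $\Gamma$ acts by isometries on $X(\Z_p)$. Hence $y\in\overline{\Gamma(x)}$ implies $x\in\overline{\Gamma(y)}$. It follows that \emph{the orbit closures form a partition of $X(\Z_p)$}. It also follows that \emph{an orbit closure with non-empty interior is open}, since each of its orbits meets that interior.

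\subsection{Interpolation}
A power series with coefficients in $\Z_p$ is {\bf Tate analytic} if its coefficients tend to $0$. The following is \cite[Thm.~1]{Poonen}, which refines \cite{Bell}.

\begin{thm}[Bell, Poonen]\label{thm:BP}
Let $F\in\Z_p[w_1,\ldots,w_N]^N$ satisfy $F(w)\equiv w \pmod{p^2}$, coefficientwise. There is a Tate analytic map $\Phi(t,w)$ such that $\Phi(n,w)=F^n(w)$ for all $n\in\N$.
\end{thm}

Let $\mathfrak m$ run over the ideals of the finitely many $\mathbf F_p$-points of $X$, and let $\Gamma_0$ be the kernel of the action of $\Gamma$ on the finite ring $\Z_p[X]/\bigcap\mathfrak m^3$. This is a normal subgroup of finite index.

Let $z=(z_1,\ldots,z_N)$ be the coordinates of $\A^N$, and fix $h\in\Gamma_0$ and $a\in X(\Z_p)$. By the definition of $\Gamma_0$, $h$ is the restriction of a polynomial map $z\mapsto z+Q(z)$, where the components of $Q$ lie in $(p,z_1-a_1,\ldots,z_N-a_N)^3$. In the coordinates $w=(z-a)/p$, this map is congruent to the identity modulo $p^2$. By Theorem~\ref{thm:BP}, the map $(n,x)\mapsto h^n(x)$ extends to a map
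\begin{equation}
(t,x)\in\Z_p\times X(\Z_p)\longmapsto h^t(x)
\end{equation}
which is Tate analytic in $(t,w)$ on each residue class $a+p\Z_p^N$, and preserves that class. As $\N$ is dense in $\Z_p$, we have $h^t(x)\in\overline{\Gamma(x)}$.

\subsection{Vector fields}
For $h\in\Gamma_0$ and $x\in X(\Z_p)$, let $\Theta_h(x)\in T_xX$ be the derivative of $t\mapsto h^t(x)$ at $t=0$. If a function $u$ is regular, or just analytic, near $x$, then
\begin{equation}\label{eq:limit}
du_x(\Theta_h(x))=\lim_{n\to+\infty}\frac{u(h^{p^n}(x))-u(x)}{p^n}.
\end{equation}

\begin{lem}\label{lem:theta}
Let $h,h'\in\Gamma_0$ and $x\in X(\Z_p)$.
\begin{enumerate}[\rm (1)]
\item If $x$ is $h$-periodic, or if $\Theta_h(x)=0$, then $h(x)=x$.
\item For $\gamma\in\Gamma$, we have $\Theta_{\gamma h\gamma^{-1}}(\gamma(x))=D\gamma_x(\Theta_h(x))$.
\item If $x$ is a smooth point, and $\Theta_h(x)$ and $\Theta_{h'}(x)$ are linearly independent, then $\overline{\Gamma(x)}$ is open in $X(\Z_p)$.
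\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-zero Tate analytic function has finitely many zeros in $\Z_p$. If $x$ is periodic, apply this to $h^t(x)-x$. If $\Theta_h(x)=0$, apply it to $\partial_th^t(x)$, whose value at $t=n\in\N$ is $D(h^n)_x(\Theta_h(x))=0$. In both cases $t\mapsto h^t(x)$ is constant.

(2) Differentiate the identity $(\gamma h\gamma^{-1})^t(\gamma(x))=\gamma(h^t(x))$.

(3) Near $x$, the set $X(\Z_p)$ is a $p$-adic manifold of dimension $2$. The map $(s,t)\mapsto h^s(h'^{\,t}(x))$ takes its values in $\overline{\Gamma(x)}$, and its image contains a neighborhood of $x$ by the inverse function theorem. We conclude with Section~\ref{par:isometries}.
\end{proof}

\section{Non loxodromic automorphisms}\label{par:non_loxodromic}

This section and the next one are purely algebraic. In both, $X\subset\A^N$ is a normal affine surface over $\bfk$, with ring of regular functions $R$ and function field $K$.

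\subsection{Two known results}\label{par:known}
Let $\overline X$ be the normalization of the closure of $X$ in $\P^N$, and let $H$ be the pull-back of the hyperplane at infinity; it is ample, with support $\overline X\setminus X$. For $f\in\Aut(X)$, set $\deg(f)=(f^*H\cdot H)$. The dynamical degree of $f$ is $\lim_n\deg(f^n)^{1/n}$. We say that $f$ {\bf preserves a fibration} if $f^*L=L$ for some field $\bfk\subset L\subset K$ of transcendence degree $1$ over $\bfk$.

For the first result, see \cite{DF} and \cite[Thm.~4.6]{Cantat}; note that $\bfk$ is isomorphic to $\C$ as an abstract field.

\begin{thm}[Gizatullin, Cantat, Diller--Favre]\label{thm:DF}
A loxodromic automorphism preserves no fibration. If $f$ is not loxodromic, then $(\deg(f^n))_{n\geq0}$ is bounded or $f$ preserves a fibration.
\end{thm}

For the second, see \cite[Prop.~4.4.20]{Abboud:thesis} and \cite[\S 10, \S 13]{Abboud:memoir}; Assertion~(2) is restated in \cite[Prop.~1.2]{Abboud:orbits}.

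\begin{thm}[Abboud]\label{thm:Abboud}
If $g\in\Aut(X)$ is loxodromic, then
\begin{enumerate}[\rm (1)]
\item no curve of $X$ is $g$-invariant;
\item either $R^\times=\bfk^\times$, or $X\simeq\Gm^2$.
\end{enumerate}
\end{thm}

Assertion~(1) has an immediate consequence.

\begin{cor}\label{cor:dense}
A subset of $X(\bfk)$ which is invariant under a loxodromic automorphism is finite or Zariski dense.
\end{cor}

\subsection{First integrals and local finiteness}
A $\bfk$-linear operator is {\bf locally finite} if every vector lies in an invariant subspace of finite dimension; equivalently, every vector is killed by a non-zero polynomial in the operator. If this holds on an invariant subspace and on the quotient, it holds on the whole space. An automorphism $f$ is locally finite if $f^*\colon R\to R$ is. A {\bf first integral} of $f$ is a function $u\in K\setminus\bfk$ with $u\circ f=u$.

The following statement takes the place of \cite[Thm.~C]{CJ}.

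\begin{thmB}
Assume that $R^\times=\bfk^\times$. If $f\in\Aut(X)$ is not loxodromic, then some positive iterate of $f$ has a first integral or is locally finite.
\end{thmB}

We shall use twice that a smooth affine curve with an automorphism of infinite order is isomorphic to $\A^1$ or $\Gm$.

\begin{proof}
Set $\sigma=f^*$. The polar divisor of $\sigma^n(z_i)$ on $\overline X$ is contained in the support of $H$, and its degree is at most $\deg(f^n)$. So, if $(\deg(f^n))$ is bounded, all the $\sigma^n(z_i)$ lie in one space $H^0(\overline X,mH)$. Since the $z_i$ generate $R$, $f$ is then locally finite.

Otherwise, Theorem~\ref{thm:DF} gives an invariant field $L$, which we replace by its algebraic closure in $K$. If $\sigma_{\vert L}$ has finite order, an iterate of $f$ has a first integral. We therefore assume that $\sigma_{\vert L}$ has infinite order.

Choose a smooth projective surface $Y$, with a birational morphism $Y\to\overline X$, on which $L$ defines a morphism $\pi\colon Y\to B$ with connected fibers onto a smooth curve. Let $U\subset Y$ be the preimage of $X$, and let $\partial Y$ be the curve $Y\setminus U$. Since $X$ is normal, $R=\cO(U)$.

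\smallskip

$\bullet$ \emph{The base.} Set $B_0=\pi(U)$. The ring $A=\cO(B_0)$ is equal to $R\cap L$, so it is $\sigma$-invariant. If $B_0=B$, then $A=\bfk$. If not, $B_0$ is an affine curve with an automorphism of infinite order and no non-constant unit. Then $A=\bfk[b]$ and $\sigma(b)=\alpha b+\beta$ for some $\alpha,\beta\in\bfk$.

\smallskip

$\bullet$ \emph{A filtration of $R$.} Let $D=D_1+\cdots+D_r$ be the sum of the components of $\partial Y$ that dominate $B$; we have $r\geq1$ because $X$ contains no complete curve. Let $v_i$ be the order of vanishing along $D_i$. Among the places of $K$ over $L$, the $v_i$ are exactly those that take a negative value on $R$; hence $\sigma$ permutes them. Thus $R$ is the union of the $\sigma$-invariant $A$-modules
\begin{equation}
R_m=\{u\in R\; ;\; v_i(u)\geq-m \text{ for all } i\},\qquad m\geq 0.
\end{equation}

We claim that \emph{$R_m$ is finitely generated over $A$}. Let $E_1,\ldots,E_s$ be the components of $\partial Y$ which are contained in fibers above $B_0$. Their union contains no entire fiber, so the intersection form is negative definite on their span (Zariski's lemma, \cite[III.8.2]{BHPV}). Given $u\neq0$ in $R_m$, let $Z$ be the part of its polar divisor which is supported on the $E_j$. The divisor $\mathrm{div}(u)+mD+Z$ is effective above $B_0$ and has no component in common with $Z$. Intersecting it with $Z$ gives
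\begin{equation}
-(Z\cdot Z)\leq m\,(D\cdot Z).
\end{equation}
The left side is a positive definite quadratic form in $Z$ and the right side is linear. So $Z\leq Z_m$ for some divisor $Z_m$ that does not depend on $u$. Hence $R_m$ is a submodule of $H^0(\pi^{-1}(B_0),\cO(mD+Z_m))$, which is finitely generated over $A$ because $\pi$ is proper.

This proves the claim, and the theorem when $A=\bfk$. From now on $A=\bfk[b]$, and we replace $f$ by an iterate that fixes $v=v_1$.

\smallskip

$\bullet$ \emph{The curve $D_1$.} The automorphism $\sigma$ acts on the residue field $\bfk(D_1)$ of $v$. It acts with infinite order on the integral closure $A'$ of $A$ in this field, so $A'$ is $\bfk[y]$ or $\bfk[y,y^{-1}]$. In the second case, $\sigma(y)=cy$ where $c$ is not a root of unity. Moreover, as $A'$ is finite over $\bfk[b]$, the Laurent polynomial $b$ contains monomials $y^i$ and $y^{-j}$ with $i,j>0$. The relation $\sigma(b)=\alpha b+\beta$ then gives $c^i=\alpha=c^{-j}$, a contradiction. Thus $A'=\bfk[y]$, and $\sigma$ preserves the degree in $y$.

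\smallskip

$\bullet$ \emph{Conclusion.} Non-zero elements of $R_m$ with distinct values of $v$ are linearly independent over $A$, so $v$ induces a finite filtration of $R_m$. Let $M$ be one of its non-zero graded pieces. It is a finitely generated, $\sigma$-invariant $A$-submodule of a space
\[
\{u\in K\; ;\; v(u)\geq j\}\,/\,\{u\in K\; ;\; v(u)>j\},
\]
which has dimension $1$ over $\bfk(D_1)$. Since $A'=\bfk[y]$ is a principal ideal domain, $A'M=\bfk[y]\,e$ for some $e$. The element $\sigma(e)$ is another generator, so $\sigma(e)\in\bfk^\times e$. Consequently $\sigma$ preserves each finite dimensional space $\{P(y)e\; ;\; \deg P\leq d\}$. It is therefore locally finite on $M$, hence on $R_m$, hence on $R$.
\end{proof}

\section{Invariant line fields}

We view a rational vector field $\xi$ on $X$ as a $\bfk$-derivation of $K$. Its image under an automorphism $g$ is characterized by $((g_*\xi)u)\circ g=\xi(u\circ g)$. In the next proof, the idea of showing that the factor $a$ is a unit is taken from \cite[\S 4]{CJ}.

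\begin{pro}\label{pro:line_field}
Assume that $R^\times=\bfk^\times$, and let $g\in\Aut(X)$ be loxodromic. Let $\xi\neq0$ be a rational vector field such that
\begin{enumerate}[\rm (a)]
\item either $\xi u=0$ for some $u\in K\setminus\bfk$,
\item or $\xi$ restricts to a locally finite operator on $R$.
\end{enumerate}
Then $\xi$ and $g_*\xi$ are linearly independent over $K$.
\end{pro}

\begin{proof}
Suppose that $g_*\xi=a\xi$ with $a\in K^\times$. The kernel of $\xi$ in $K$ is then a $g$-invariant field, of transcendence degree at most $1$. By Theorem~\ref{thm:DF},
\begin{equation}\label{eq:kernel}
\ker\xi=\bfk .
\end{equation}
So we are in case (b).

\smallskip

\noindent{\bf Step 1.--} \emph{The function $a$ is constant.} Let $V\subset R$ be a finite dimensional $\xi$-invariant subspace that contains $1$ and the coordinates $z_i$. By \eqref{eq:kernel}, $\xi(V)$ has codimension $1$ in $V$, while vanishing at two distinct points is a condition of codimension $2$. Hence $\xi$ vanishes at no more than one point of $X$, and the same holds for $g_*\xi$. Away from these points, $a$ and $1/a$ are regular. Since $X$ is normal, $a\in R^\times=\bfk^\times$. Thus
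\begin{equation}\label{eq:commutation}
\xi(u\circ g)=a\,(\xi u)\circ g\qquad\text{for all } u\in K.
\end{equation}

\smallskip

\noindent{\bf Step 2.--} \emph{The operator $\xi$ is diagonalizable on $R$, and its eigenspaces are lines.} A non-trivial Jordan block would give $u\neq0$ and $w$ with $\xi u=cu$ and $\xi w=cw+u$, for some $c\in\bfk$. Then $t=w/u$ satisfies $\xi t=1$. By \eqref{eq:kernel} and \eqref{eq:commutation}, $t\circ g-at$ is constant. So $g$ preserves the field $\bfk(t)$, which contradicts Theorem~\ref{thm:DF}. Finally, the ratio of two eigenfunctions with the same eigenvalue is constant by \eqref{eq:kernel}.

\smallskip

\noindent{\bf Step 3.--} Choose eigenfunctions $u_1,\ldots,u_n$ that generate the algebra $R$. The monomials in the $u_i$ are eigenfunctions and span $R$, so every eigenfunction is a scalar multiple of such a monomial. By \eqref{eq:commutation}, this applies to $u_i\circ g^{\pm1}$. Hence the set $\{u_1\cdots u_n=0\}$ is $g$-invariant. It is a non-empty curve, because the $u_i$ are not all constant and $R^\times=\bfk^\times$. This contradicts Theorem~\ref{thm:Abboud}(1).
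\end{proof}

\section{The torus}\label{par:torus}

From now on, $X$ and $\Gamma$ are as in Theorem~A. We fix a loxodromic element $g\in\Gamma$ and a non loxodromic element $f\in\Gamma$ of infinite order. Passing to iterates, we assume that both are in $\Gamma_0$.

\begin{pro}\label{pro:torus}
Assume that $X_\bfk\simeq\Gm^2$. If the closure of some infinite orbit is not open, then $\Gamma$ is exceptional. Conversely, if $\Gamma$ is exceptional, Assertions {\rm (2)}, {\rm (3)} and {\rm (4)} of Theorem~A are false.
\end{pro}

\begin{proof}
We use the notation of Section~\ref{par:exceptional}. The differential $d\ell=(du_1/u_1,du_2/u_2)$ identifies each tangent space of $X_\bfk$ with $\bfk^2$. On the compact set $X(\Z_p)$, the map $\ell$ is continuous and locally injective, so its fibers are finite.

The degree of $h^n$ is comparable to $\Vert M_h^n\Vert$, so the dynamical degree of $h$ is the spectral radius of $M_h$. Passing to iterates again, we may assume that $M_f=\Id+J$ with $J^2=0$, and that $M_g$ has eigenvalues $\lambda^{\pm1}\in\bfk$ with $\vert\lambda-1\vert<\vert p\vert$. The number $\lambda$ is irrational and is not a root of unity. Choose affine coordinates $(v,w)$ on $\bfk^2$ in which $\widehat g(v,w)=(\lambda v,\lambda^{-1}w)$.

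\smallskip

$\bullet$ Let $\Gamma(x)$ be an infinite orbit whose closure is not open. By Lemma~\ref{lem:theta}(3), at each point of $\Gamma(x)$ the vectors $\Theta_h$, $h\in\Gamma_0$, are all collinear.

Write $\widehat f(q)=q+Jq+c$, so that $\widehat f^{\,n}(q)=q+n(Jq+c)+\binom n2Jc$. By Equation~\eqref{eq:limit}, $d\ell$ maps $\Theta_g$ and $\Theta_f$ to the affine vector fields
\begin{equation}
\log(\lambda)\,(v\partial_v-w\partial_w)\qquad\text{and}\qquad \eta(q)=Jq+c-\tfrac12Jc .
\end{equation}
Here $\log(\lambda)\neq0$. Also $\eta\neq0$, by Lemma~\ref{lem:theta}(1), since $\Gamma(x)$ is Zariski dense and $f\neq\Id$. By Lemma~\ref{lem:theta}(2), $d\ell$ maps $\Theta_{g^nfg^{-n}}$ to $\widehat g^{\,n}_*\eta$. As $J$ has trace $0$, $\eta$ is a linear combination of
\[
w\partial_v,\qquad \partial_v,\qquad v\partial_v-w\partial_w,\qquad \partial_w,\qquad v\partial_w .
\]
These are eigenvectors of $\widehat g_*$, with distinct eigenvalues $\lambda^2,\lambda,1,\lambda^{-1},\lambda^{-2}$. So each one that appears in $\eta$ lies in the span of the $\widehat g^{\,n}_*\eta$. Since $J$ is nilpotent, $\eta$ is not a multiple of the third one. Exchanging $v$ and $w$ if necessary, the span therefore contains $w\partial_v$ or $\partial_v$.

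This field is collinear with $v\partial_v-w\partial_w$ at each point of $\ell(\Gamma(x))$, which forces $w=0$ there. Thus $\ell(\Gamma(x))$ is an infinite invariant subset of the line $\{w=0\}$. This line is then invariant, and $\Gamma$ is exceptional.

\smallskip

$\bullet$ Conversely, let $\Lambda$ be an invariant line that meets $\ell(X(\Z_p))$. Its direction is an eigenline of $M_g$, so it is not defined over $\Q$. This direction is also $J$-invariant, hence contained in $\ker J$. As $J$ has integer entries, $J=0$. So $f$ is a translation of infinite order, and $\Gamma$ has no finite orbit.

The set $X(\Z_p)\cap\ell^{-1}(\Lambda)$ is closed, invariant and non-empty, and its interior is empty because $d\ell$ is invertible. Any orbit in it contradicts (2) and (3). In a finite partition into closed sets, all atoms are open. So the partition into orbit closures is infinite, although there is no finite orbit; this contradicts (4).
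\end{proof}

\section{The partition into orbit closures}

We now prove Assertions (1) to (4) of Theorem~A.

\medskip

\noindent{\bf Step 1.--} \emph{Finite orbits.} A point of $X(\Z_p)$ with a finite orbit is $g$-periodic, so it is fixed by $g$ (Lemma~\ref{lem:theta}(1); compare with the bound on periods in \cite{Fakhruddin}). The fixed points of $g$ are not Zariski dense, so there are finitely many of them by Corollary~\ref{cor:dense}. This proves (1).

\medskip

\noindent{\bf Step 2.--} \emph{Infinite orbits.} Assume that $\Gamma$ is not exceptional, and let $\Gamma(x)$ be an infinite orbit. It is Zariski dense by Corollary~\ref{cor:dense}. If $X_\bfk\simeq\Gm^2$, its closure is open by Proposition~\ref{pro:torus}. Otherwise $R^\times=\bfk^\times$ by Theorem~\ref{thm:Abboud}(2), and by Theorem~B we may assume that $f$ has a first integral or is locally finite.

We claim that there are a vector field $\xi$ as in Proposition~\ref{pro:line_field}, and a smooth dense Zariski open subset $W\subset X_\bfk$ on which $\xi$ is regular, such that
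\begin{equation}\label{eq:collinear}
\Theta_f(y)\in\bfk\,\xi(y)\qquad\text{for all } y\in W\cap X(\Z_p).
\end{equation}

If $f$ has a first integral $u$, then $du(\Theta_f)=0$ by Equation~\eqref{eq:limit}. Take any $\xi\neq0$ with $\xi u=0$, and let $W$ be the set of smooth points where $u$ and $\xi$ are regular and neither $du$ nor $\xi$ vanishes.

Now suppose that $f$ is locally finite. As $X(\Z_p)$ is Zariski dense, we can regard $R$ as a ring of functions on $X(\Z_p)$. Let $V\subset R$ be a finite dimensional $f^*$-invariant subspace, and let $u\in V$. By Equation~\eqref{eq:limit}, the function $\xi u:=du(\Theta_f)$ is a pointwise limit of elements of $V$. A finite dimensional space of functions is closed under pointwise limits, so $\xi u\in V$. Thus $\xi$ is a locally finite derivation of $R$ that coincides with $\Theta_f$ on $X(\Z_p)$. It is non-zero by Lemma~\ref{lem:theta}(1), and we take for $W$ the smooth locus. This proves the claim.

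Set $f'=gfg^{-1}$. By Proposition~\ref{pro:line_field} and the density of $\Gamma(x)$, there is a point $y\in\Gamma(x)\cap W\cap g(W)$, fixed by neither $f$ nor $f'$, at which $\xi$ and $g_*\xi$ are linearly independent. By \eqref{eq:collinear} and Lemma~\ref{lem:theta}(1) and (2), the vectors $\Theta_f(y)$ and $\Theta_{f'}(y)$ are non-zero multiples of $\xi(y)$ and $(g_*\xi)(y)$. Lemma~\ref{lem:theta}(3) shows that $\overline{\Gamma(x)}=\overline{\Gamma(y)}$ is open. This proves (2).

\medskip

\noindent{\bf Step 3.--} \emph{The partition.} The orbit closures form a partition (Section~\ref{par:isometries}), and a family of disjoint non-empty open subsets of a compact metric space is countable. With (1) and (2), this gives (3). If all finite orbits are isolated, all atoms are open, and the partition is finite by compactness. Conversely, if the partition is finite, its atoms are open because they are closed. This proves (4).

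\section{Uniqueness of stationary measures}

It remains to prove the last assertion of Theorem~A, which holds for every subgroup $\Gamma$ of $\Aut(X_{\Z_p})$. As in \cite[\S 7]{CJ}, it comes from the maximum principle (see \cite{Furstenberg}), which we need only on finite sets.

Let $O$ be an orbit closure, and let $O_n$ be its image in $(\Z/p^n\Z)^N$, so that $O=\varprojlim O_n$. The group $\Gamma$ acts transitively on each finite set $O_n$, and the projections $O_{n+1}\to O_n$ are equivariant. So the uniform probability measures on the $O_n$ are compatible. They define a $\Gamma$-invariant, hence $\mu$-stationary, probability measure $\nu_O$ with support $O$.

Let $\nu$ be any $\mu$-stationary measure on $O$. Denote by $\nu_n$ its image on $O_n$, and by $\mu_n$ the image of $\mu$ in the permutation group of $O_n$. Then
\begin{equation}
\nu_n(y)=\sum_\gamma\mu_n(\gamma)\,\nu_n(\gamma^{-1}(y))\qquad\text{for all } y\in O_n .
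\end{equation}
Hence the set where $\nu_n$ is maximal is invariant under the support of $\mu_n$, which generates a transitive group. So $\nu_n$ is uniform for every $n$, and $\nu=\nu_O$. This completes the proof of Theorem~A. \qed

\begin{thebibliography}{99}

\bibitem{Abboud:thesis}
M.~Abboud, PhD thesis, Universit\'e de Rennes, 2023.

\bibitem{Abboud:memoir}
M.~Abboud, \emph{On the dynamics of endomorphisms of affine surfaces}, arXiv:2311.18381.

\bibitem{Abboud:orbits}
M.~Abboud, \emph{Intersection of orbits of loxodromic automorphisms of affine surfaces}, arXiv:2409.07826.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Bell}
J.~P.~Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. (2) {\bf 73} (2006), 367--379; corrigendum, {\bf 78} (2008), 267--272.

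\bibitem{Cantat}
S.~Cantat, \emph{The Cremona group}, in Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. {\bf 97.1}, Amer. Math. Soc., 2018, 101--142.

\bibitem{CF}
S.~Cantat and C.~Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. {\bf 561} (2003), 199--235.

\bibitem{CJ}
S.~Cantat and S.~Jang, \emph{Orbits of automorphism groups of affine surfaces over $p$-adic fields}, arXiv:2410.08579.

\bibitem{CX}
S.~Cantat and J.~Xie, \emph{Algebraic actions of discrete groups: the $p$-adic method}, Acta Math. {\bf 220} (2018), 239--295.

\bibitem{DF}
J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. {\bf 123} (2001), 1135--1169.

\bibitem{Fakhruddin}
N.~Fakhruddin, \emph{Boundedness results for periodic points on algebraic varieties}, Proc. Indian Acad. Sci. Math. Sci. {\bf 111} (2001), 173--178.

\bibitem{Furstenberg}
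H.~Furstenberg, \emph{Stiffness of group actions}, in Lie groups and ergodic theory (Mumbai, 1996), Tata Inst. Fund. Res., 1998, 105--117.

\bibitem{Jang}
S.~Jang, \emph{Residual transitivity implies minimality for Markoff surfaces over $p$-adic integers, by means of $p$-adic flows}, arXiv:2502.18976.

\bibitem{Poonen}
B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. {\bf 46} (2014), 525--527.

\bibitem{Terskii}
K.~Terskii, \emph{Orbits of $p$-adic flows: balls, time-one maps and minimal group actions}, arXiv:2611.24982.

\end{thebibliography}

\end{document}
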